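\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Meromorphic germs and closed one-forms]{Topological algebraicity of meromorphic germs and of closed one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic function germ is known to be topologically equivalent to a polynomial. We show that for every $n\ge 3$ there is a meromorphic function germ in $n$ variables that is not topologically equivalent to any rational or algebraic function. Even the foliation by its levels has no algebraic model. On the other hand, in every dimension, each non-dicritical germ of a closed meromorphic one-form is topologically conjugate to a closed rational form.
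\end{abstract}

\maketitle

\section{Introduction and statement of results}

Since Whitney \cite{Wh} it has been known that a holomorphic function of three variables need not become algebraic in any system of holomorphic coordinates. The situation is different if continuous changes of coordinates are allowed. Mostowski \cite{Mo} proved that every analytic set germ has an algebraic topological model. Bilski, Parusi\'nski and Rond \cite{BPR} proved that every holomorphic function germ is topologically equivalent to a polynomial.

The algebraization problem for meromorphic functions, and for multiform functions $f_1^{\lambda_1}\cdots f_r^{\lambda_r}$, goes back to Cerveau and Mattei \cite{CM}, who obtained finite determinacy when the strict critical set is at most a point. In two variables, Meziani \cite{Me} made a class of meromorphic germs rational by a homeomorphism, and further classes were algebraized in \cite{Ca} and \cite{CS}. Genzmer and Mol \cite{GM} then showed that every meromorphic germ in two variables is analytically equivalent to an algebraic one; see also the survey \cite{PR}. In three or more variables Whitney's example leaves only the topological question: is every meromorphic, or multiform, function germ topologically algebraic? To our knowledge this question has remained open.

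For meromorphic functions we answer it in the negative. Denote by $x,y,z$ the first three coordinates of $\C^n$. For a convergent series $k(z)=z+\sum_{j\ge2}c_jz^j$ put
\begin{equation}\label{phi}
\varphi_k=\frac{z^2x^2+k(z)^3y^3}{x^2+y^3}.
\end{equation}

\begin{thm}\label{negative}
Let $n\ge3$ and suppose that the $c_j$ are algebraically independent over $\Q$. Then:
\begin{enumerate}
\item For no homeomorphism germ $\sigma$ of $(\C^n,0)$ and no homeomorphism $\tau$ of $\PP^1$ is $\tau\circ\varphi_k\circ\sigma^{-1}$ a quotient of Nash germs.
\item The foliation of $(\C^n,0)$ by the levels of $\varphi_k$ is not topologically equivalent to any foliation defined by a one-form with Nash coefficients.
\end{enumerate}
\end{thm}

By the Lindemann--Weierstrass Theorem one may take $c_j=e^{-\sqrt{p_j}}$, where $p_j$ is the $j$-th prime.

The obstruction in Theorem \ref{negative} comes from the indeterminacy locus. Our second result shows that, in the absence of such dicritical behaviour, a rational model exists for a much larger class of objects. By \cite{CM}, a germ of a closed meromorphic one-form with non-empty polar set can be written as
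\begin{equation}\label{omega}
\omega=\sum_{i=1}^r\lambda_i\frac{df_i}{f_i}+d\Big(\frac hg\Big),\qquad g=f_1^{m_1}\cdots f_r^{m_r},
\end{equation}
where $\lambda_i\in\C$, $m_i\in\N$, the germs $f_i\ne0$ and $h$ are holomorphic, and $f_i(0)=0$. Let $V=\{f_1\cdots f_r=0\}$. We call $\omega$ \emph{non-dicritical} if $\gamma^*\omega$ has a pole at $0$ for every holomorphic arc $\gamma$, not contained in $V$, whose centre $\gamma(0)$ lies in $V$ and is close to the origin. Then $V$ is the polar set of $\omega$, and in any modification all the divisors lying over $V$ are polar, hence invariant. Explicitly, the condition says that no such arc satisfies
\begin{equation}\label{badarc}
\sum_i\lambda_i\ord(f_i\circ\gamma)=0\quad\text{and}\quad (h/g)\circ\gamma\ \text{ is bounded}.
\end{equation}

\begin{thm}\label{positive}
Let $n\ge1$ and let the form \eqref{omega} on $(\C^n,0)$ be non-dicritical. Then there are polynomials $\hat f_1,\dots,\hat f_r,\hat h$ and a homeomorphism germ $\sigma$ of $(\C^n,0)$ with the following properties. It maps $\hat V=\{\hat f_1\cdots\hat f_r=0\}$ onto $V$, it is a $C^\infty$ diffeomorphism outside $\hat V$, and there
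$$
\sigma^*\omega=\sum_{i=1}^r\lambda_i\frac{d\hat f_i}{\hat f_i}+d\Big(\frac{\hat h}{\hat f_1^{m_1}\cdots\hat f_r^{m_r}}\Big).
$$
\end{thm}

Nothing is assumed about the singularities of $V$, and the $f_i$ need not be reduced or coprime. Taking $h=0$ and integrating, we get the following statement. For $r=1$ and $\lambda_1=1$ it is the complex case of the theorem of \cite{BPR} quoted above.

\begin{cor}\label{multiform}
Suppose that $\sum a_i\lambda_i\ne0$ for all $a\in\N^r\setminus\{0\}$. Then for all non-zero holomorphic germs $f_i:(\C^n,0)\to(\C,0)$ there are polynomials $\hat f_i$ and a homeomorphism germ $\sigma$ such that, for suitable determinations,
$$
(f_1^{\lambda_1}\cdots f_r^{\lambda_r})\circ\sigma=\hat f_1^{\lambda_1}\cdots\hat f_r^{\lambda_r}.
$$
\end{cor}

Theorem \ref{positive} is proved in Section \ref{rational}. We first deform the $f_i$ and $h$ to Nash germs by the method of \cite{Mo} and \cite{BPR}; this is done in Section \ref{deformation}. A family of holomorphic functions can be trivialized through its graph, but a primitive of $\omega$ has no analytic graph. We use instead a vector field, constructed in Section \ref{field}, which we correct so that it becomes tangent to the foliation.

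Theorem \ref{negative} is proved in Section \ref{counter}, independently of the preceding sections. Correspondences between curves were used as topological invariants of mappings by Thom \cite{Th} and Nakai \cite{Na1}, and we rely on the rigidity theorem of Shcherbakov \cite{Sh} and Nakai \cite{Na2}. For the analytic equivalence of plane foliations, non-algebraizable germs were found by Genzmer and Teyssier \cite{GT}, and the transcendence degree of the coefficients was used as an obstruction by Ram\'irez \cite{Ra}.

Section \ref{examples} contains further examples. One of them shows that rational functions of bounded degree have uncountably many local topological types. We do not have a criterion deciding which dicritical germs admit an algebraic model.

\begin{rem}
A holomorphic germ is \emph{Nash} if it is algebraic over the polynomials. Its Taylor coefficients then lie in a finitely generated field. All foliations are holomorphic of codimension one, with singular set of codimension at least two. A \emph{topological equivalence} of two foliations is a homeomorphism germ that matches their singular sets and their leaves. The letter $C$ stands for various positive constants.
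\end{rem}

\section{Equisingular deformation to Nash germs}\label{deformation}

In Sections \ref{deformation}--\ref{rational} we write $x=(x_1,\dots,x_n)$, $x^i=(x_1,\dots,x_i)$ and $\partial_i=\partial/\partial x_i$.

\subsection{Generalized discriminants}
Let $F$ be a monic polynomial with roots $a_1,\dots,a_d$. For $0\le e\le d$ the sum
$$
\Delta_e(F)=\sum_{\#J=e}\ \prod_{j<l,\ j,l\in J}(a_j-a_l)^2
$$
is a polynomial in the coefficients of $F$. The number of distinct roots of $F$ is the largest $e$ with $\Delta_e(F)\ne0$. If the coefficients are holomorphic functions, we denote by $\Delta(F)$ the last $\Delta_e(F)$ that is not identically zero. Where $\Delta(F)\neq0$ the roots are locally holomorphic. We recall the classical Puiseux Theorem with parameters; see for instance \cite{PP}.

\begin{lem}\label{puiseux}
Let $F\in\C\{u,s\}[T]$ be monic, where $u\in\C^l$ and $s\in\C$. Suppose that $\Delta(F)$ is a power of $s$ times a unit. Then, after replacing $s$ by one of its powers, all roots of $F$ belong to $\C\{u,s\}$, and the difference of any two distinct roots is a power of $s$ times a unit.
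\end{lem}

\subsection{Towers}
Let $M\subset\C\times\C^n$ be the product of the disc $|t|<2$ and a small polydisc centred at the origin. Consider polynomials $P_i(t,x^i)$, $1\le i\le n$, monic of degree $d_i$ in $x_i$, with coefficients holomorphic on $M$. Let $F_i$ be the monic polynomial proportional to
$$
P_i\cdot\partial_iP_i\cdots\partial_i^{d_i-1}P_i ,
$$
with $F_i=1$ if $d_i=0$. Put $P_0=F_0=1$. We call $(P_i)$ a \emph{tower} if for $1\le i\le n$:
\begin{enumerate}
\item $P_i(t,0,\dots,0,x_i)=x_i^{d_i}$;
\item $\Delta(F_i)=u_{i-1}P_{i-1}$, where $u_{i-1}(t,x^{i-1})$ is holomorphic and has no zeros.
\end{enumerate}
This is Zariski's equisingularity, with derivatives adjoined as in the derivation complete systems of \cite{PP}.

\subsection{The deformation}
We need the nested form of the Artin--P\l oski Approximation Theorem.

\begin{thm}[{\cite[Theorem 2.1]{BPR}}]\label{nested}
Let $y(x)\in\C\{x\}^m$ solve a system of polynomial equations, and suppose that each $y_j$ depends only on $x^{i_j}$. Then there are new variables $w$, a Nash solution $Y(x,w)$ of the same system, and convergent series $w(x)$ with $w(0)=0$, such that $y(x)=Y(x,w(x))$. Moreover, $Y_j$ involves only $x^{i_j}$ and variables $w_l$ for which $w_l(x)$ depends only on $x^{i_j}$.
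\end{thm}

\begin{prop}\label{deform}
Let $G_1,\dots,G_q\in\C\{x\}$ be non-zero. After a linear change of coordinates there are a tower $(P_i)$ and holomorphic functions $G_l(t,x)$ on $M$ such that $G_l(1,x)=G_l(x)$, $G_l(t,0)=G_l(0)$, and $G_l(0,x)$ is Nash. Each $G_l(t,x)$ is a monic factor of $P_n$ multiplied by a holomorphic function without zeros.
\end{prop}

\begin{proof}
After a linear change of coordinates write $G_l=U_lW_l$, where $U_l$ is a unit and $W_l$ is a Weierstrass polynomial in $x_n$, possibly equal to $1$. Put $P_n=\prod W_l$. Given $P_i$, form $F_i$ and, after a linear change of $x^{i-1}$, write $\Delta(F_i)=u_{i-1}P_{i-1}$ by Weierstrass preparation. If $\Delta(F_i)=\Delta_{e_i}(F_i)$, then
$$
\Delta_e(F_i)=0\ \ (e>e_i),\qquad \Delta_{e_i}(F_i)=u_{i-1}P_{i-1}.
$$
These are polynomial equations for the $u_i$ and for the coefficients of the $W_l$ and of $P_1,\dots,P_{n-1}$. The unit $u_i$ depends only on $x^i$, and the coefficients of a polynomial in $x_i$ only on $x^{i-1}$. We keep $P_1=x_1^{d_1}$ and the constant $u_0$ fixed, apply Theorem \ref{nested} to the other unknowns, and substitute $w=tw(x)$.

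We obtain a solution that is holomorphic on $M$, if the polydisc is small, and that depends on the same variables $x^i$ as before. It is the original solution for $t=1$ and it is Nash for $t=0$. Its value at $x=0$ does not depend on $t$, so it defines a tower. Put $G_l(t,x)=U_l(tx)W_l(t,x)$.
\end{proof}

\section{A logarithmic vector field}\label{field}

We consider continuous vector fields $v=\partial_t+\sum v_i\partial_i$ with complex valued coefficients, acting on holomorphic functions. Put $v_x=(v_1,\dots,v_n)$ and $M_\R=M\cap(\R\times\C^n)$. The \emph{trajectories} of $v$ are the solutions of $\dot x=v_x(t,x)$ in $M_\R$. We call $v$ \emph{tame at} $y=(t_0,x_0)\in M_\R$ if there is a real analytic curve $p(t)$ with $p(t_0)=x_0$ such that
\begin{equation}\label{tame}
\|v_x(t,x)-\dot p(t)\|\le C\|x-p(t)\|\qquad\text{on $M_\R$ near }y.
\end{equation}
Then $p$ is a trajectory. By Gronwall's Lemma it is locally the only one through $y$.

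\begin{prop}\label{logfield}
For every tower there is a continuous vector field $v$ on $M$, tame at all points of $M_\R$, such that $v_x(t,0)=0$ and such that, locally on $M$, $|vW|\le C|W|$ for every monic factor $W$ of $P_n$.
\end{prop}

The formula \eqref{interp} below is an infinitesimal variant of Whitney's interpolation \cite{Wh}, as modified by Parusi\'nski and P\u aunescu \cite{PP}. The use of wings is also taken from these papers. We give the details, since we need the estimate \eqref{tame}.

Let $M^*=M\setminus\{F_1\cdots F_n=0\}$. The roots of all the $F_i$ are locally holomorphic on $M^*$. In this section \emph{bounded} means bounded on $M^*$ near each point of $M$. We define $v_1,v_2,\dots$ on $M^*$ so that the following holds.

\begin{itemize}
\item[$(A_i)$] For $j\le i$, the function $v_j$ depends only on $(t,x^j)$ and is a quotient of real analytic functions on $M$ whose denominator has no zeros in $M^*$. Both $v_j$ and $v(x_j-a)/(x_j-a)$, for every root $a$ of $F_j$, are bounded.
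\end{itemize}

The induction rests on the next lemma, which is proved at the end of the section.

\begin{lem}\label{wing}
Assume $(A_{i-1})$. Then $v(a-b)/(a-b)$ is bounded for all distinct roots $a,b$ of $F_i$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{logfield}]
Assume $(A_{i-1})$ and let $v'=\partial_t+\sum_{j<i}v_j\partial_j$. If $F_i=1$, put $v_i=0$. Otherwise let $a_1,\dots,a_d$ be the roots of $F_i$, repeated according to multiplicity. For $1\le l\le d$ put
$$
Q_l=\sum_j\frac1{(x_i-a_j)^l},\qquad T_l=\sum_j\frac{v'(a_j)}{(x_i-a_j)^l},\qquad \nu_l=\frac{d!}{l},
$$
and define
\begin{equation}\label{interp}
v_i=\frac{\sum_l \overline{Q_l}\,|Q_l|^{2\nu_l-2}\,T_l}{\sum_l|Q_l|^{2\nu_l}}.
\end{equation}
The $Q_l$ are meromorphic, with poles on $F_i=0$. We have $T_1=-v'(F_i)/F_i$ and $T_l=v'(Q_{l-1})/(l-1)$ for $l>1$. Let $\delta=\min_j|x_i-a_j|$. By Newton's identities, the first $d$ power sums of $d$ complex numbers vanish only if all these numbers do. By homogeneity, the denominator in \eqref{interp} is therefore at least $C^{-1}\delta^{-2d!}$. In particular $v_i$ is a quotient of the required kind.

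Number the roots so that $\delta=|x_i-a_1|$. Then $|a_j-a_1|\le2|x_i-a_j|$, and Lemma \ref{wing} gives
$$
|T_l-v'(a_1)Q_l|\le C\delta^{1-l}.
$$
Since $|Q_l|\le d\,\delta^{-l}$, we get $|v_i-v'(a_1)|\le C\delta$. Using Lemma \ref{wing} again, we obtain $|v(x_i-a_j)|\le C|x_i-a_j|$ for all $j$. The mean $\bar a$ of the roots is holomorphic on $M$, so $v'(\bar a)$ is bounded. So is $v'(a_1-\bar a)$, by Lemma \ref{wing}. Hence $v_i$ is bounded, and $(A_i)$ holds. Factoring $W$ into linear factors, we deduce from $(A_n)$ that $vW/W$ is bounded.

Now fix $y\in M$. If $F_i(y)\ne0$, put $R_i=0$. Otherwise let $R_i=\partial_i^lP_i$, where $l<d_i$ is the largest integer for which this derivative vanishes at $y$; then $\partial_iR_i(y)\ne0$. In both cases
\begin{equation}\label{affine}
v_i=L_i(t,x;v_1,\dots,v_{i-1})+O(|R_i|)\qquad\text{on $M^*$ near }y,
\end{equation}
where $L_i$ is affine in $v_1,\dots,v_{i-1}$, with coefficients that are real analytic near $y$. Indeed, in the first case this is the definition of $v_i$. In the second case $|vR_i|\le C|R_i|$ by $(A_i)$, and we take $L_i=-v'(R_i)/\partial_iR_i$.

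Define a real analytic vector field $w=\partial_t+\sum w_i\partial_i$ near $y$ by $w_i=L_i(t,x;w_1,\dots,w_{i-1})$. Then $wR_i=0$ for all $i$, and \eqref{affine} gives
\begin{equation}\label{vw}
\|v_x-w_x\|\le C\sum_i|R_i|.
\end{equation}
Thus $v$ has the limit $w(y)$ at $y$. As $y$ is arbitrary, $v$ extends continuously to $M$, and our inequalities extend with it.

If $y\in M_\R$, the trajectory $p(t)$ of $w$ through $y$ is real analytic and all the $R_i$ vanish on it. Hence $|R_i|\le C\|x-p(t)\|$, and \eqref{vw} implies \eqref{tame}. Finally let $y=(t,0)$. For each $i$, either $F_i=1$ and $L_i=0$, or we are in the second case and $R_i$ vanishes on the $t$-axis. By induction $w_i(y)=0$, so $v_x(t,0)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wing}]
By symmetry, the quotients $v(a-b)/(a-b)$ are the roots of a monic polynomial whose coefficients are polynomials in $v_1,\dots,v_{i-1}$ over the meromorphic functions. These coefficients are quotients of real analytic functions. By the Curve Selection Lemma it suffices to prove boundedness along each real analytic arc $\gamma(s)=(t(s),x(s))$ with $\gamma(0)\in M$ and $\gamma(s)\in M^*$ for $s>0$.

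For $j<i$ the function $\xi_j(s)=v_j(\gamma(s))$ is a bounded quotient of analytic functions, hence analytic. We extend $\gamma$ and the $\xi_j$ to complex $s$, and we allow ourselves to replace $s$ by its powers. We claim that there are $X_1,\dots,X_{i-1}\in\C\{u,s\}$ such that
$$
X_j(0,s)=x_j(s),\qquad \partial_uX_j(0,s)=\xi_j(s),
$$
and such that $F_j\circ\Gamma_j$ is a power of $s$ times a unit, where
$$
\Gamma_j(u,s)=(t(s)+u,X_1,\dots,X_j).
$$

Suppose that $\Gamma_{j-1}$ is constructed. If $F_j=1$, put $X_j=x_j(s)+u\xi_j(s)$. Otherwise, since $P_{j-1}$ divides $F_{j-1}$, Lemma \ref{puiseux} applies to $F_j(\Gamma_{j-1},T)$. Let $A_l(u,s)$ be its roots, numbered so that $\varepsilon(s)=x_j(s)-A_1(0,s)$ has the largest possible order $m$. This order is finite, because $\gamma(s)\in M^*$ for $s>0$. The function
$$
c(s)=\frac{\xi_j(s)-\partial_uA_1(0,s)}{\varepsilon(s)}
$$
is the value of $v(x_j-a)/(x_j-a)$ at $\gamma(s)$, for a root $a$ of $F_j$. By $(A_{i-1})$ it is bounded for $s>0$, hence holomorphic. Put
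$$
X_j=A_1(u,s)+\varepsilon(s)(1+uc(s)).
$$
This function has the prescribed value and derivative at $u=0$. The difference $A_1-A_l$ is either $s^{\mu}$ times a unit, or zero, in which case we set $\mu=\infty$. So $X_j-A_l$ is divisible by $s^{\min(m,\mu)}$. Its restriction to $u=0$ has order exactly $\min(m,\mu)$: this is clear if $\mu\ne m$, and it follows from the maximality of $m$ if $\mu=m$. Thus each $X_j-A_l$ is a power of $s$ times a unit, which proves the claim.

By Lemma \ref{puiseux} once more, $(a-b)\circ\Gamma_{i-1}$ is a power of $s$ times a unit. Its logarithmic derivative with respect to $u$ is therefore bounded. At $u=0$ this derivative is the value of $v(a-b)/(a-b)$ at $\gamma(s)$.
\end{proof}

\section{Rational models of non-dicritical forms}\label{rational}

\subsection{Trivialization of a family of closed forms}
Let $f_i(t,x)$ and $h(t,x)$ be holomorphic on $M$, with $f_i(t,0)=0$ and $f_i(1,\cdot)\not\equiv0$. Formula \eqref{omega}, with the differential taken in $(t,x)$, defines a closed meromorphic form $\Omega$ on $M$. We denote by $\omega_t$ its restriction to the fibre over $t$, and by $\Omega_x$ the sum of its terms in $dx_1,\dots,dx_n$. Let $\mathcal V=\{f_1\cdots f_r=0\}\subset M$, with fibres $V_t$.

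\begin{prop}\label{trivial}
Suppose that there is a continuous vector field $v$, tame at all points of $M_\R$, such that $v_x(t,0)=0$ and, locally,
\begin{equation}\label{log}
|vf_i|\le C|f_i|,\qquad |vh|\le C|h|.
\end{equation}
If $\omega_1$ is non-dicritical, then so is $\omega_0$. Moreover, there is a homeomorphism germ $\sigma$ of $(\C^n,0)$, with $\sigma(V_0)=V_1$, which is a $C^\infty$ diffeomorphism outside $V_0$ and satisfies $\sigma^*\omega_1=\omega_0$.
\end{prop}

\begin{proof}
A continuous vector field with locally unique trajectories has a continuous flow \cite[Chapter V, Theorem 2.1]{Ha}. The $t$-axis is a trajectory of $v$. So the flow of $v$ carries a thin neighbourhood $N\subset M_\R$ of $[0,1]\times\{0\}$ into any given neighbourhood of the origin in the fibre $t=1$. By \eqref{log} it changes the $|f_i|$ and $|h|$ by factors that are bounded above and below. In particular it preserves $\mathcal V$. Put $\rho=(1+|h/g|^2)^{1/2}$.

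\smallskip
\emph{Step 1.} Let $\gamma(s)$ be a real analytic arc in $N$, centred on $\mathcal V$ and not contained in $\mathcal V$. We claim that \eqref{badarc} fails for $\gamma$.

Suppose that it holds, and let $a_i=\ord(f_i\circ\gamma)$. Push $\gamma$ by the flow into the fibre $t=1$, and let $x_*$ be the image of $\gamma(0)$. Then, for large $C$, the point $(x_*,0)$ lies in the closure of the semianalytic set
$$
\{(x,s):\ s>0,\ C^{-1}s^{a_i}<|f_i(1,x)|<Cs^{a_i},\ |h(1,x)|<C|g(1,x)|\}.
$$
The Curve Selection Lemma gives an analytic arc centred at $x_*$ on which $h/g$ is bounded and the orders of the $f_i$ are a positive multiple of $(a_i)$. Its complexification satisfies \eqref{badarc}, contrary to the assumption on $\omega_1$. This proves the claim, and it shows that $\omega_0$ is non-dicritical.

The claim also yields
\begin{equation}\label{lower}
|\Omega(\gamma'(s))|\ge C^{-1}\rho(\gamma(s))/s\qquad\text{for small }s>0.
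\end{equation}
Indeed, if $(h/g)\circ\gamma$ has a pole of order $m>0$, then $\gamma^*\Omega$ has a pole of order $m+1$. Otherwise $\rho\circ\gamma$ is bounded and $\gamma^*\Omega$ has a non-zero residue.

\smallskip
\emph{Step 2.} By \eqref{log} we have $|\Omega(v)|\le C\rho$. Let $y\in\mathcal V\cap N$, and let $p(t)$ be as in \eqref{tame}; its graph lies in $\mathcal V$. We claim that
\begin{equation}\label{loj}
\rho\le C\,\|x-p(t)\|\,\|\Omega_x\|\qquad\text{on $N\setminus\mathcal V$ near }y.
\end{equation}
If not, the Curve Selection Lemma gives a real analytic arc $\gamma(s)=(t(s),x(s))$, centred at $y$ and outside $\mathcal V$ for $s>0$, along which $\|e\|\,\|\Omega_x\|=o(\rho)$. Here $e(s)=x(s)-p(t(s))$. Since $e$ is analytic, $\|e'\|\le C\|e\|/s$. We have
$$
\Omega(\gamma')=t'\,\Omega(v)+\Omega_x\big(e'-t'(v_x-\dot p)\big).
$$
By \eqref{tame} the right-hand side is $O(\rho)+O(\|\Omega_x\|\,\|e\|/s)=o(\rho/s)$. This contradicts \eqref{lower}.

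The $t$-axis is contained in $\mathcal V$. So, by \eqref{loj}, we may shrink $N$ and assume that $\Omega_x\ne0$ on $N\setminus\mathcal V$.

\smallskip
\emph{Step 3.} On $N\setminus\mathcal V$ choose a $C^\infty$ vector field $\tilde v=\partial_t+\sum\tilde v_i\partial_i$ with $\|\tilde v_x-v_x\|\le\|\Omega_x\|^{-1}$. Then $|\Omega(\tilde v)|\le C\rho$. In the manner of Kuo \cite{Ku}, put
$$
\xi=\tilde v-\frac{\Omega(\tilde v)}{\|\Omega_x\|^2}\sum_i\overline{\Omega(\partial_i)}\,\partial_i\quad\text{on }N\setminus\mathcal V,\qquad \xi=v\quad\text{on }N\cap\mathcal V.
$$
Outside $\mathcal V$ the field $\xi$ is smooth, $\Omega(\xi)=0$, and $\|\xi_x-v_x\|\le C\rho/\|\Omega_x\|$. By \eqref{loj}, $\xi$ satisfies \eqref{tame} at each $y\in\mathcal V\cap N$, with the same curve $p$ as $v$. Hence $\xi$ is continuous, its trajectories are unique, and its flow preserves $\mathcal V$ and the $t$-axis.

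Let $\sigma$ be the flow of $\xi$ from $t=0$ to $t=1$. It is a homeomorphism germ, and a diffeomorphism outside $V_0$. Since $d\Omega=0$ and $\Omega(\xi)=0$, Cartan's formula shows that the flow preserves $\Omega$ on $N\setminus\mathcal V$. Therefore $\sigma^*\omega_1=\omega_0$.
\end{proof}

\subsection{Proof of Theorem \ref{positive} and Corollary \ref{multiform}}
The passage from Nash germs to polynomials uses the following result of Bochnak and Kucharz \cite{BK}, in the form given in \cite[Theorem 5.4]{BPR}.

\begin{thm}\label{bk}
For every finite family of Nash germs $G_l$ on $(\C^n,0)$ there is a Nash diffeomorphism germ $\theta$ such that $G_l\circ\theta=U_l\hat G_l$, where the $U_l$ are holomorphic units and the $\hat G_l$ are polynomials.
\end{thm}

Let $(G_l)$ be the family formed by the $f_i$ and, if it is not zero, by $h$. Deform it by Proposition \ref{deform}. The vector field of Proposition \ref{logfield} satisfies \eqref{log}. By Proposition \ref{trivial} we may therefore assume that the $G_l$ are Nash, the form being still non-dicritical. By Theorem \ref{bk} we may then assume that $G_l=U_l\hat G_l$.

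Now apply Proposition \ref{trivial} to the family $U_l(tx)\hat G_l(x)$, with $v=\partial_t$. For $t=0$ this family consists of polynomials. This proves Theorem \ref{positive}.

Under the assumption of Corollary \ref{multiform} the form $\sum\lambda_i\,df_i/f_i$ is non-dicritical, and the proof above gives $\hat h=0$. On the universal covering of the complement of $\hat V$, the functions $\sum\lambda_i\log(f_i\circ\sigma)$ and $\sum\lambda_i\log\hat f_i$ differ by a constant. We absorb this constant into $\hat f_1$. \qed

\section{A meromorphic germ with no algebraic model}\label{counter}

In this section $k(z)=z+\sum_{j\ge2}c_jz^j$ is any convergent series such that $c_2,\dots,c_7$ are algebraically independent over $\Q$. We write $\varphi=\varphi_k$.

\subsection{A rigid pair of diffeomorphisms}
Let $\zeta=e^{2\pi i/3}$. The deck transformations of the germs $z^2$ and $k(z)^3$ are generated by
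$$
\alpha(z)=-z\qquad\text{and}\qquad\beta(z)=k^{-1}(\zeta k(z)).
$$

\begin{lem}\label{count}
Let $K\subset\C$ be an algebraically closed field. Suppose that a formal diffeomorphism $\theta$ conjugates both $\alpha$ and $\beta$ to elements of $K[[z]]$. Then
\begin{equation}\label{trdeg}
\trdeg_KK(c_2,\dots,c_{6N})\le5N\qquad\text{for all }N\ge1.
\end{equation}
\end{lem}

\begin{proof}
The series $\theta\alpha\theta^{-1}$ and $\theta\beta\theta^{-1}$ have finite order. By averaging they are linearized by invertible series $l_1,l_2\in K[[z]]$. Then $A=l_1\circ\theta$ commutes with $-z$, and $B=k\circ\theta^{-1}\circ l_2^{-1}$ commutes with $\zeta z$. Thus $A\in z\C[[z^2]]$ and $B\in z\C[[z^3]]$. Up to degree $6N$ these two series have at most $3N+2N$ non-zero coefficients. The lemma follows, since $k=B\circ l_2\circ l_1^{-1}\circ A$.
\end{proof}

\begin{lem}\label{nonsolvable}
The group generated by $\alpha$ and $\beta$ is not solvable.
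\end{lem}

\begin{proof}
The elements $a_m=\beta^{-m}\alpha\beta^m\alpha$, $m=1,2$, are tangent to the identity. The coefficient of $z^7$ in the commutator $[a_1,a_2]$ is a universal polynomial in $c_2,\dots,c_7$ over $\Q(\zeta)$. Let us evaluate it at $k=z+\epsilon(z^2+z^6)$. In this case
$$
a_m=z-2\epsilon\big((1-\zeta^m)z^2+(1-\zeta^{-m})z^6\big)+O(\epsilon^2),
$$
so the coefficient is $\pm16\epsilon^2\big((1-\zeta)^2-(1-\zeta^2)^2\big)+O(\epsilon^3)$. Hence the polynomial is not zero, and $[a_1,a_2]\ne\mathrm{id}$ for our series $k$.

For $a\ne\mathrm{id}$ tangent to the identity put $o(a)=\ord(a-z)-1$. One has $o([a,b])\ge o(a)+o(b)$, with equality if $o(a)\ne o(b)$. So our group contains two such elements with different values of $o$, namely $a_1$ and $[a_1,a_2]$. If a group contains such a pair $a,b$, then its derived group contains another one, namely $[a,b]$ and $[a,[a,b]]$. Thus the derived series does not terminate.
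\end{proof}

\begin{thm}[Shcherbakov \cite{Sh}, Nakai \cite{Na2}]\label{rigid}
A homeomorphism germ of $(\C,0)$ that conjugates a finitely generated non-solvable subgroup of $\Diff(\C,0)$ to a subgroup of $\Diff(\C,0)$ is holomorphic or antiholomorphic.
\end{thm}

\subsection{Special points of the levels}
The indeterminacy locus $I$ of $\varphi$ has two irreducible components,
$$
Z=\{x=y=0\},\qquad Y=\{z=x^2+y^3=0\}.
$$
For $c\in\C$ let
$$
S_c=\varphi^{-1}(c)\cup I=\{(z^2-c)x^2+(k(z)^3-c)y^3=0\}.
$$

\begin{lem}\label{torsion}
Let $q\in Z\setminus Y$ be close to the origin, and let $c=z(q)^2$ or $c=k(z(q))^3$. Then the local homology $H_*(S_c,S_c\setminus\{q\};\Z)$ has torsion.
\end{lem}

\begin{proof}
One of the two coefficients in the equation of $S_c$ has a simple zero at $z(q)$, and the other does not vanish there. So, up to a factor $\C^{n-3}$, the germ $(S_c,q)$ is isomorphic to $\{y^3=wx^2\}$ or to $\{x^2=wy^3\}$. The proper maps
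$$
(a,b)\mapsto(x,y,w)=(a^3,a^2b,b^3),\qquad (a,b)\mapsto(x,y,w)=(a^3b,a^2,b^2)
$$
identify these surfaces topologically with the quotients of $\C^2$ by the scalars $\zeta$ and $-1$, respectively. Their links are lens spaces, with first homology groups $\Z/3$ and $\Z/2$. The factor $\C^{n-3}$ only shifts the degrees.
\end{proof}

Thus the topology of $\varphi$ determines the two functions $z^2$ and $k(z)^3$ on $Z$. We now recover them from any model of $\varphi$.

\begin{prop}\label{invariant}
Let $K\subset\C$ be algebraically closed, and let $\psi=a/b$, where $a,b$ are coprime convergent series with coefficients in $K$. Suppose that $\psi\circ\sigma=\tau\circ\varphi$ on a dense open subset of a neighbourhood of $0$, where $\sigma$ is a homeomorphism germ of $(\C^n,0)$ and $\tau$ is a homeomorphism of $\PP^1$ with $\tau(0)=0$. Then \eqref{trdeg} holds for $K$ or for its complex conjugate.
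\end{prop}

\begin{proof}
The indeterminacy points of a meromorphic function are the points where it has no limit in $\PP^1$. Hence $\sigma(I)=\{a=b=0\}$ and $\sigma(S_c)=S'_{\tau(c)}$, where $S'_c=\{a=cb\}$. A homeomorphism of complex analytic sets preserves irreducible components, see \cite[Appendix]{GL}. So $Z'=\sigma(Z)$ and $Y'=\sigma(Y)$ are the components of $\{a=b=0\}$.

\smallskip
\emph{Step 1: an equation for the special points.} After a rational linear change of the coordinates $X=(X_1,\dots,X_n)$, the series $a$ and $b$ are regular in $X_n$, and the resultant of their Weierstrass polynomials is regular in $X_{n-1}$. Then $X_{n-1}$ and $X_n$ are integral over $K[[X^{n-2}]]$ modulo $(a,b)$, and the projection $Z'\to\C^{n-2}$ is finite and open.

The germ $a-cb\in\C\{c,X\}$ is reduced, since a multiple factor would divide both $b$ and $a$. Let $D(c,X^{n-1})\ne0$ be the discriminant of its Weierstrass polynomial in $X_n$. Let $m\ge0$ be the least integer such that $E=\partial^mD/\partial X_{n-1}^m$ does not vanish identically on $\C\times Z'$. It exists because $Z'\to\C^{n-2}$ is open. The coefficients of $E$ lie in $K$.

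Suppose that $q\in Z'$ and $E(c,q)\ne0$. Near $q^{n-1}$, the function $D(c,\cdot)$ has $m$ zeros in $X_{n-1}$ for each value of $X^{n-2}$, and the projection of $Z'$ supplies a zero of multiplicity $m$. So $D(c,\cdot)$ is a unit times $(X_{n-1}-e(X^{n-2}))^m$, with $e$ holomorphic. By Lemma \ref{puiseux}, the germ $(S'_c,q)$ is then homeomorphic to the product of $(\C^{n-2},0)$ and a curve germ. Its local homology has no torsion. By Lemma \ref{torsion} we conclude that, for $q\in Z'\setminus Y'$ near $0$ and $z=z(\sigma^{-1}(q))$,
\begin{equation}\label{special}
E(\tau(z^2),q)=0,\qquad E(\tau(k(z)^3),q)=0.
\end{equation}

\smallskip
\emph{Step 2: restriction to an arc.} The points $q\in Z'$ such that $q\in Y'$ or $E(\cdot,q)\equiv0$ form a proper analytic subset of $Z'$. Choose a rational vector $\ell\in\C^{n-2}$ whose line is not contained in the projection of this subset. For some $d\ge1$, the arc $s\mapsto s^d\ell$ lifts to a holomorphic arc $q(s)$ in $Z'$ with $q(0)=0$. Its coordinates are integral over $K[[s]]$, so they lie in $K[[s]]$ by the Newton--Puiseux Theorem. Thus $H(c,s)=E(c,q(s))$ is a non-zero convergent series with coefficients in $K$. The function $\kappa(s)=z(\sigma^{-1}(q(s)))$ is continuous and vanishes only at $s=0$.

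The germ of $\tau$ at $0$ lifts to homeomorphism germs $\theta,\vartheta$ of $(\C,0)$ with
$$
\theta(z)^2=\tau(z^2),\qquad\vartheta(z)^3=\tau(z^3).
$$
They satisfy $\theta(-z)=-\theta(z)$ and $\vartheta(\zeta z)=\zeta^{\pm1}\vartheta(z)$. Put $\mu=\theta\circ\kappa$ and $\nu=\vartheta\circ k\circ\kappa$. By \eqref{special},
$$
H(\mu(s)^2,s)=H(\nu(s)^3,s)=0.
$$
Divide $H$ by the highest possible power of $s$ and apply Weierstrass preparation. We see that $\mu$ and $\nu$ are continuous roots of monic polynomials over $\C\{s\}\cap K[[s]]$. Hence they are holomorphic and belong to $K[[s]]$. They are not constant.

\smallskip
\emph{Step 3: rigidity.} The homeomorphism germ $\tilde k=\vartheta\circ k\circ\theta^{-1}$ satisfies $\tilde k\circ\mu=\nu$. It is therefore holomorphic outside $0$, hence biholomorphic. The same equation determines its coefficients recursively, so they lie in $K$. We have
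$$
\theta\alpha\theta^{-1}=\alpha,\qquad\theta\beta\theta^{-1}=\tilde k^{-1}(\zeta^{\pm1}\tilde k).
$$
By Lemma \ref{nonsolvable} and Theorem \ref{rigid}, either $\theta$ or $\bar\theta$ is holomorphic. In the first case Lemma \ref{count} applies to $\theta$ and $K$. In the second case it applies to $\bar\theta$ and the conjugate of $K$.
\end{proof}

\subsection{From the foliation to the function}
Let $\F$ be the foliation by the levels of $\varphi$.

\begin{lem}\label{integral}
Let $\sigma$ be a topological equivalence from $\F$ to a foliation $\F'$. Then there is a homeomorphism $\tau$ of $\PP^1$, with $\tau(0)=0$, such that $\psi=\tau\circ\varphi\circ\sigma^{-1}$ is a meromorphic first integral of $\F'$.
\end{lem}

\begin{proof}
Let $U$ be a small polydisc centred at $0$ and let $U'=U\setminus(Z\cup\{z=0\})$. Denote by $B^*$ the punctured disc in which $z$ varies. The map $(z,[x^2:y^3]):U'\to B^*\times\PP^1$ is open and surjective. Its fibres are products of a punctured disc and a polydisc, so they are connected. For fixed $z\in B^*$, the function $\varphi$ is an invertible M\"obius function of $[x^2:y^3]$. Hence $(z,\varphi)$ is also open and surjective with connected fibres. As $B^*$ is connected, all the fibres of $\varphi:U'\to\PP^1$ are connected. Moreover, this map is a submersion. This is clear where $xy\ne0$, while $\varphi=z^2$ on $y=0$ and $\varphi=k(z)^3$ on $x=0$.

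Let $q\in U'$, and let $\chi$ be a holomorphic submersion defining $\F'$ near $\sigma(q)$. Then $\chi\circ\sigma=\tau_q\circ\varphi$ near $q$, where $\tau_q$ is a germ of a homeomorphism from $(\PP^1,\varphi(q))$ into $\C$. Up to composition on the left with a biholomorphism, $\tau_q$ does not depend on $\chi$ and is locally constant along the fibre of $\varphi$. So it depends only on $\varphi(q)$. The $\tau_q$ therefore form a holomorphic atlas on the sphere. By the Uniformization Theorem there is a homeomorphism $\tau$ of $\PP^1$, with $\tau(0)=0$, such that $\psi=\tau\circ\varphi\circ\sigma^{-1}$ maps $\sigma(U')$ holomorphically to $\PP^1$.

Near a regular point of $\F$, the first integral $\varphi$ is a meromorphic function of one transverse coordinate. Hence $I\subset\Sing\F$, and $\psi$ is continuous on $\sigma(U)\setminus\Sing\F'$. On this set it vanishes outside $\sigma(U')$, so it is holomorphic by Rad\'o's Theorem. By Levi's Theorem it extends meromorphically across $\Sing\F'$, which has codimension at least two.
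\end{proof}

\begin{lem}\label{descent}
Let $\psi$ be a meromorphic germ that is indeterminate at the origin. Suppose that $d\psi\wedge\eta=0$ for a non-zero one-form $\eta$ with Nash coefficients. Then $\psi=a/b$, where $a,b$ are coprime convergent series with coefficients in an algebraically closed field $K$ of finite transcendence degree over $\Q$.
\end{lem}

\begin{proof}
Write $\psi=a/b$ with $a,b$ coprime. The statement is invariant under linear changes of coordinates. So we may assume that $b$ is a Weierstrass polynomial and that the plane $\Pi=\{X_3=\dots=X_n=0\}$ meets $\{a=b=0\}$ only at $0$.

Resolve the indeterminacy of $\psi|_\Pi$ by blowing up points. The exceptional divisor is connected, so $\psi$ is non-constant on one of its components. A standard chart gives a birational polynomial map $\gamma_0(u,s)$ to $\Pi$, with $\gamma_0(u,0)=0$, such that
$$
a\circ\gamma_0=s^m(A(u)+O(s)),\qquad b\circ\gamma_0=s^m(B(u)+O(s)),
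$$
where $R=A/B$ is a non-constant rational function. For $w\in\C^{n-2}$ put
$$
\gamma(u,w,s)=(\gamma_0(u,s),s^{m+1}w).
$$
Then $\psi\circ\gamma=R(u)+O(s)$. Substitution of $\gamma$ is injective on $\C[[X]]$: the Jacobian of $\gamma$ is not zero, so the kernel is stable under all partial derivatives. Hence $\gamma$ embeds the fraction field of $\C[[X]]$ into $\C(u,w)((s))$.

Let $K$ be the algebraic closure of the field generated by the coefficients of $\eta$, $\gamma$ and $R$. Let $\iota$ be an automorphism of $\C$ over $K$, acting on the coefficients of formal series, and put $\chi=\psi^\iota-\psi$. Then $d\chi\wedge\eta=0$, and so $d\chi\wedge d\psi=0$. If $\chi\ne0$, then
$$
\chi\circ\gamma=s^l(T(u,w)+O(s))\qquad\text{with } l\ge1,\ T\ne0.
$$
The coefficient of $ds\wedge du$ in $\gamma^*(d\chi\wedge d\psi)$ is then $l\,s^{l-1}TR'+O(s^l)\ne0$, a contradiction.

Thus $\psi^\iota=\psi$. The series $a$ and $b$ remain coprime in $\C[[X]]$. By the uniqueness of Weierstrass preparation $b^\iota=b$, and then $a^\iota=a$. Since $K$ is the fixed field of all such $\iota$, the lemma follows.
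\end{proof}

\subsection{Proof of Theorem \ref{negative}}
Suppose that (1) or (2) fails. We claim that there is a meromorphic germ $\psi=\tau\circ\varphi\circ\sigma^{-1}$, with $\tau(0)=0$, and a non-zero Nash form $\eta$ such that $d\psi\wedge\eta=0$. In case (2) this is Lemma \ref{integral}. In case (1) we normalize $\tau$ by a M\"obius transformation and obtain $\eta$ by clearing the denominators of $d\psi$.

Like $\varphi$, the germ $\psi$ is indeterminate at the origin. By Lemma \ref{descent} and Proposition \ref{invariant}, the inequalities \eqref{trdeg} hold for a field of some finite transcendence degree $d$ over $\Q$. Since the $c_j$ are algebraically independent, $6N-1-d\le5N$ for all $N$. This is false for $N>d+1$. \qed

\section{Examples}\label{examples}

\begin{example}
Let $k$ be as in Theorem \ref{negative}, and consider
$$
\omega_\lambda=d\varphi_k+\lambda\,\frac{d(x^2+y^3)}{x^2+y^3}.
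$$
For every $\lambda\ne0$ this form is non-dicritical, so it is topologically conjugate to a closed rational form. For $\lambda=0$ not even its foliation has an algebraic model. Thus the hypothesis of Theorem \ref{positive} cannot be omitted when $n\ge3$.
\end{example}

\begin{example}
By a theorem of Fukuda \cite{Fu}, polynomial functions of bounded degree have finitely many topological types. This fails for rational functions of three variables.

Choose uncountably many real polynomials $k=z+c_2z^2+\dots+c_{18}z^{18}$ whose coefficients $c_j$, taken all together, are algebraically independent. The $\varphi_k$ are rational functions of degree $57$. Suppose that $\varphi_{k'}\circ\sigma=\tau\circ\varphi_k$ for two distinct members $k,k'$ of this family. Compose with a M\"obius transformation sending $\tau(0)$ to $0$, defined over $\Q(\tau(0))$, or over $\Q$ if $\tau(0)=\infty$. By Proposition \ref{invariant}, the inequalities \eqref{trdeg} hold for a field of transcendence degree at most one over the field of coefficients of $k'$. For $N=3$ we get $17-1\le15$, which is false. So the germs $\varphi_k$ are pairwise topologically inequivalent.
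\end{example}

\begin{example}
Over the reals, and for right equivalence, there is an elementary counterexample. On $(\R^3,0)$ let
$$
\varphi=\frac{zx^2+(e^z-1)y^2}{x^2+y^2}.
$$
The lower and upper limits of $\varphi$ at $(0,0,z)$ are $z$ and $e^z-1$, and at all other points the two limits agree. So the pairs of distinct limits form a subset of the graph of $e^z-1$ that contains an arc. This property is preserved by homeomorphisms of the source. For a semialgebraic function on a ball the corresponding set is semialgebraic. Hence $\varphi\circ\sigma$ is not semialgebraic for any homeomorphism germ $\sigma$.
\end{example}

\begin{example}
The homeomorphism of Theorem \ref{positive} cannot in general be chosen to be a $C^1$ diffeomorphism across the poles. The form $df/f$ is non-dicritical for every non-zero germ $f$ with $f(0)=0$. For Whitney's function $f$ of three variables, its polar set is not $C^1$ equivalent to a Nash set germ, see \cite[Example 6.2]{BPR}.
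\end{example}

\end{document}
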